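\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, enumerate, tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\ep{\varepsilon}
\def\noi{\noindent}
\def\ol{\overline}
\def\lr{\leftrightarrow}

\title{Reptiles with an odd number of sides\\ and self-similar convex pentagons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The sphinx has been the only known non-convex reptile with an odd number of
sides. We construct a reptile $n$-gon for every odd $n\ge 5$, and infinitely
many reptile pentagons. Thus a non-convex reptile $n$-gon exists if and only if
$n\ge 5$. We also prove that a self-similar convex pentagon, if there is one,
has angles $\pi/3,\pi/2,2\pi/3,5\pi/6,2\pi/3$ in this order, and that no convex
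pentagon is self-similar without the use of reflections.
\end{abstract}

\noi{\footnotesize MSC code: 52C20, 05B45. Key words: tilings, reptiles,
self-similar polygons, tiling groups.}

\section{Introduction and main results}

A polygon is {\it self-similar} if it is the union of finitely many, but at
least two, nonoverlapping similar copies of itself. It is a {\it reptile} if
these copies can be chosen congruent to each other.

The problem of describing the reptiles goes back to C. D. Langford \cite{L}.
By results of U. Betke, I. Osburg and M. Laczkovich, triangles and trapezoids
are the only convex polygons that can be reptiles, and there are no non-convex
reptile quadrilaterals \cite[Corollaries 1.2 and 1.3]{La}. In the non-convex
case even the possible numbers of sides have not been determined. Osburg
constructed non-convex reptile $n$-gons for all even $n\ge 6$
\cite[Section 3.2]{O}. For odd $n$ the only known example has been the
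pentagon called the {\it sphinx}, which appears in S. W. Golomb's paper
\cite{G} of 1964. (See \cite[Section 1]{H}, which refers to
\cite[Kapitel 5]{O}.) In particular, no reptile with $7,9,11,\ldots$ sides was
known.

Let $x=(1,0)$, $y=(1/2,\sqrt3/2)$ and $z=y-x$. A word in these letters and their
inverses describes a path of unit steps starting at the origin. For $h\ge 2$ and
$m\ge 3$ we define two polygons (see Figure \ref{f1}):
\begin{align*}
T_h &\ \text{ is bounded by the paths } y^h \text{ and }
 x^{2h-1}z(x^{-1}z)^{h-1},\\
S_m &\ \text{ is bounded by the paths } y^2 \text{ and } x^m z x^{2-m} z .
\end{align*}
Then $T_h$ has $2h+1$ sides, $S_m$ is a pentagon, and $T_2=S_3$ is the sphinx.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[x={(0.6cm,0cm)},y={(0.3cm,0.5196cm)}]
\draw (0,0)--(5,0)--(4,1)--(3,1)--(2,2)--(1,2)--(0,3)--cycle;
\draw (6,0)--(13,0)--(12,1)--(11,1)--(10,2)--(9,2)--(8,3)--(7,3)--(6,4)--cycle;
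\draw (14,0)--(19,0)--(18,1)--(15,1)--(14,2)--cycle;
\end{tikzpicture}
\caption{$T_3$, $T_4$ and $S_5$.}
\label{f1}
\end{figure}

\begin{theorem}\label{t1}
Each of the polygons $T_h$ $(h\ge 2)$ and $S_m$ $(m\ge 3$ odd$)$ tiles an
equilateral triangle with congruent copies, and is a reptile.
\end{theorem}

Together with the results quoted above, this gives the following.

\begin{cor}\label{c1}
Reptile $n$-gons exist for every $n\ge 3$. Non-convex reptile $n$-gons exist if
and only if $n\ge 5$.
\end{cor}

\begin{cor}\label{c2}
There are infinitely many pairwise non-similar reptile pentagons.
\end{cor}

Our second result concerns the question, listed as unsolved in \cite{La},
whether a convex pentagon can be self-similar. E. Hertel and C. Richter
\cite{HR} found a self-affine convex pentagon, and showed that the regular
pentagon is not self-affine. We exclude all sequences of angles but one.

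\begin{theorem}\label{t2}
Let $P$ be a self-similar convex pentagon.
\begin{enumerate}[{\rm (i)}]
\item The consecutive vertices of $P$ can be labeled $A,B,C,D,E$ so that the
angles at them are $\pi/3,\ \pi/2,\ 2\pi/3,\ 5\pi/6,\ 2\pi/3$.
\item We have $\ol{BC}\le\ol{CD}$ or $\ol{AE}\le\ol{DE}$.
\item Every tiling of $P$ with smaller similar copies contains a reflected copy.
\end{enumerate}
\end{theorem}

Every self-affine convex disc is a polygon with at most five vertices \cite{R}.
Hence the question is settled for orientation preserving similarities.

\begin{cor}\label{c3}
If a convex disc can be tiled with finitely many smaller, directly similar
copies of itself, then it is a triangle or a quadrilateral.
\end{cor}

We do not know if some pentagon with the angles in (i) is self-similar when
reflections are allowed. An example at the end of the paper shows that this
cannot be ruled out by considering angles only.

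The proof of Theorem \ref{t1} occupies Sections 2--4. The aim is to tile a long
trapezoid, by moving a path from its left leg to its right leg across one tile
at a time. The encoding of tiles as relations between words is that of
J. H. Conway and J. C. Lagarias \cite{CL}. Their tiling group gives necessary
conditions only, since a computation in a group may remove tiles which were
never laid. In Section 2 we define a group whose identities correspond to actual
tilings, once the paths are extended by long segments at both ends. In Section 3
we prove the identity that we need, and show how to get rid of the extensions.
Section 4 applies this to $T_h$ and $S_m$.

Theorem \ref{t2} is proved in Sections 5 and 6, independently of the rest.
Counting the ways in which angles meet is a standard method for pentagonal
tilings of the plane (see, e.g., \cite{Ra}). Here the boundary of $P$ supplies
further relations between the angles, and these leave only one possibility.

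\section{Tiling a triangle: preliminaries}

In this section and the next, $T$ is a polygon made of unit triangles of the
lattice generated by $x$ and $y$, and tiles are congruent copies of $T$. We
assume that {\it $T$ tiles the parallelogram with angle $\pi/3$ and sides $m,q$,
where $m,q$ are coprime and $m$ is odd.} Put $L=2mq$. Every integer $s\ge L$ is
a combination of $m$ and $q$ with nonnegative integer coefficients. Hence the
parallelogram with angle $\pi/3$ and sides $L,s$ can be tiled if $s=m$, $s=q$ or
$s\ge L$.

From now on a {\it word} is a product of the letters $x,x^{-1},y,z$, where
adjacent letters $x,x^{-1}$ cancel. Its path never descends. We write $u\prec v$
if the paths $u,v$ have the same endpoint, each non-horizontal step of $v$ lies
weakly to the right of the step of $u$ at the same height, and the region
between the paths is empty or can be tiled. The relation $\prec$ is transitive,
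and is preserved by multiplication by a word on either side.

Let $u^*$ be obtained from $u$ by interchanging $y$ with $z$ and $x$ with
$x^{-1}$, and let $\tilde u$ be $u$ read backwards. A reflection in a vertical
line and a half-turn show that
\begin{equation}\label{e1}
u\prec v \quad\text{implies}\quad v^*\prec u^* \ \text{ and }\
\tilde v\prec\tilde u .
\end{equation}

A word is {\it long} if it is a product of factors $x^{\pm1},y^m,y^q,z^m,z^q$.
For long words we write $u\to v$ if $u\prec x^{iL}vx^{-jL}$ for some integers
$i,j$, and $u\lr v$ if $u\to v$ and $v\to u$. By \eqref{e1}, $u\to v$ implies
$v^*\to u^*$. We put
$$Y=y^L,\qquad Z=z^L.$$

\begin{lemma}\label{l1}
\begin{enumerate}[{\rm (i)}]
\item The relation $\to$ is reflexive, transitive and compatible with products.
Also, $x^L\lr 1$.
\item We have $xY\lr Yx$, $xZ\lr Zx$, $x^my^q\lr y^qx^m$ and $x^mz^q\lr z^qx^m$.
\item For every long word $w$ we have $wY\to Yw$ and $Zw\to wZ$.
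\item If $w$ is a long word not containing $z$, then $wY\lr Yw$, and
$ww'\lr Y^N$ for some long word $w'$ and some $N\ge 1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Every long word $v$ satisfies $v\prec x^Lvx^{-L}$, since its factors do.
Therefore, in the definition of $u\to v$ we may add the same positive integer to
$i$ and $j$. If $u\to v$ and $u'\to v'$, then we can choose the exponent $j$ of
the first relation equal to the exponent $i$ of the second, and we get
$uu'\to vv'$. The other statements are clear.

(ii) Applying $Y\prec x^sYx^{-s}$ with $s=2L\pm1$ we get $xY\lr Yx$. We have
$y^qx^m\prec x^my^q$. Using this $L-1$ times, together with $x^L\lr1$, we find
$y^qx^{-m}\to x^{-m}y^q$; that is, $x^my^q\to y^qx^m$. The same arguments work
with $z$ in place of $y$.

(iii) It is enough to consider a single factor $w$. Then the statement follows
from (ii), and from $z^sY\prec Yz^s$ and $Zy^s\prec y^sZ$ $(s=m,q)$.

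(iv) The first statement follows from (ii). To obtain $w'$, take the factors of
$wY$ in reverse order, replace $x^{\pm1}$ by $x^{\mp1}$ and $y^s$ by $y^{L-s}$,
and put $Y$ in front.
\end{proof}

By (iii), a factor $Y$ can always be moved to the left, and a factor $Z$ to the
right. We use this without further reference. For long words we write
$u\Rightarrow v$ if
\begin{equation}\label{e2}
Z^NuY^N\to Y^NvZ^N
\end{equation}
for some $N\ge0$. Then \eqref{e2} holds for every larger $N$ as well.

\begin{lemma}\label{l2}
There is a group $G$ generated by elements $x,y,z$, with a partial order $\le$
invariant under multiplication on both sides, having the following properties.
\begin{enumerate}[{\rm (i)}]
\item For long words, $u\le v$ holds in $G$ if and only if $u\Rightarrow v$.
\item In $G$ we have $x^L=1$, and $Y,Z$ are central. The map $u\mapsto u^*$
induces an automorphism of $G$.
\item If $\al,\be\in\{x,y,z\}$, then $\al^m$ and $\be^q$ commute.
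\end{enumerate}
\end{lemma}

\begin{proof}
Clearly, $u\to v$ implies $u\Rightarrow v$. If $u\Rightarrow v\Rightarrow w$
and $s,t$ are long words, then for large $N$ we have
\begin{gather*}
Z^{2N}uY^{2N}\to Z^NY^NvZ^NY^N\to Y^NZ^NvY^NZ^N\to Y^{2N}wZ^{2N},\\
Z^NsutY^N\to sZ^NuY^Nt\to sY^NvZ^Nt\to Y^NsvtZ^N .
\end{gather*}
So $\Rightarrow$ is transitive and compatible with products. Identifying $u$
and $v$ whenever $u\Rightarrow v\Rightarrow u$, we obtain a partially ordered
monoid. In this monoid $Y$ and $Z$ are central, by (iii) of Lemma \ref{l1} and by
$$Z(Yw)Y\to Y(wY)Z,\qquad Z(wZ)Y\to Y(Zw)Z .$$
They can also be cancelled from inequalities. Indeed, if $Yu\Rightarrow Yv$ or
$Zu\Rightarrow Zv$, then for large $N$ we have, respectively,
\begin{gather*}
Z^{N+1}uY^{N+1}\to Z^{N+1}YuY^N\to ZY^{N+1}vZ^N\to Y^{N+1}vZ^{N+1},\\
Z^{N+1}uY^{N+1}\to Y^NZvZ^NY\to Y^{N+1}vZ^{N+1}.
\end{gather*}
Thus the monoid embeds, with its order, in the monoid $G$ of the fractions
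$u(YZ)^{-n}$. This is a group, since each of $y^m,y^q,z^m,z^q$ has a power equal
to $Y$ or $Z$. The elements $y^m$ and $y^q$ commute, $(y^m)^q=(y^q)^m$, and $m,q$
are coprime. So they are the $m$th and $q$th powers of a unique element of the
group generated by them. We call it $y$, and define $z$ similarly. This proves
(i) and (ii), if we note that $u\Rightarrow v$ implies $v^*\Rightarrow u^*$.

Let $\al\ne\be$, $f=\al^m$ and $g=\be^q$. The parallelogram with sides $m,q$
shows that $fg$ and $gf$ are comparable. If, say, $fgf^{-1}\le g$, then
$g=f^Lgf^{-L}\le\dots\le fgf^{-1}\le g$. This proves (iii).
\end{proof}

Now every word represents an element of $G$. Note that
\begin{equation}\label{e3}
\text{if $u\prec v$, and $sut$, $svt$ are long for some words $s,t$, then
$u\le v$ in $G$.}
\end{equation}

\section{Reduction to three conditions}

\begin{lemma}\label{l3}
Suppose that the following conditions are satisfied.
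\begin{enumerate}[{\rm (a)}]
\item $Y^r=Z^r$ holds in $G$ for some $r\ge1$.
\item For every $j\ge1$ there is a long word $w$ not containing $z$ such that
$YZ^jY\lr w$.
\item For every $j\ge1$ there are $N$ and a long word $g$ such that
$Y^N\to Z^jg$, and $Y^N=Z^jg$ holds in $G$.
\end{enumerate}
Then $T$ tiles an equilateral triangle, and $T$ is a reptile.
\end{lemma}

\begin{proof}
By (a), there is an $s\ge1$ with $Z^sY^{r+s}\to Y^sZ^{r+s}$. Put
$W_j=YZ^jY^{s+1}$. By (b) and by (iv) of Lemma \ref{l1} we have
$Y^s(YZ^jY)\lr W_j$. Therefore, if $j\ge s$, then
$$W_jY^r\to YZ^{j-s}Y^sZ^{r+s}Y\to Y^{s+1}Z^{j+r}Y\to W_{j+r}.$$
Consequently, for every positive multiple $M$ of $r$,
\begin{equation}\label{e4}
W_sY^M\to W_{s+M}\to W_sZ^M .
\end{equation}

Apply (c) with $j=s+2$. Multiplying on the right by a power of $Y$, we may
assume that $n=N+s+2$ is a multiple of $r$. We have
$$Y^N\to Z^{s+2}g\quad\text{and}\quad Y^{s+2}g^*\to Z^N,$$
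and both relations are equalities in $G$. Put $u=Z^2g$ and $v=g^*Z^2$. In $G$ we
have $uv^{-1}=Y^nZ^{-n}=1$. Hence $Z^MuY^M\to Y^MvZ^M$ for some positive
multiple $M$ of $r$. Using \eqref{e4} twice we obtain
\begin{align*}
Y^{n+2M}&\to Z^{s+2}gY^{s+2+2M}\to W_sY^MuY^M\to W_sZ^MuY^M\\
&\to W_sY^MvZ^M\to W_sZ^MvZ^M\to Y^{s+2}g^*Z^{s+2+2M}\to Z^{n+2M}.
\end{align*}

This means that $T$ tiles every isosceles trapezoid with base angles $\pi/3$ and
legs $\ell=(n+2M)L$ whose shorter base is a large enough multiple of $L$. Let
$d$ be a large multiple of $\ell$. Placing $d/\ell$ of these trapezoids on top
of each other we get the trapezoid with sides $d,d,d,2d$. Three copies of the
latter form an equilateral triangle of side $3d$. Finally, $T$ enlarged by the
factor $3d$ is a union of nonoverlapping triangles of this size.
\end{proof}

Condition (a) will be deduced from two identities.

\begin{lemma}\label{l4}
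Let $h$ be a positive integer coprime to $m$ such that $q\mid 2h$. If
\begin{align}
y^hx^{m-2h}y^h&=x^mz^{2h},\label{e5}\\
x^hz^{2h-m}x^h&=y^{2h}z^{-m}\label{e6}
\end{align}
hold in $G$, then {\rm (a)} is satisfied.
\end{lemma}

\begin{proof}
Put $a=x$, $b=z$, $c=y^{-1}$. If $\al,\be\in\{a,b,c\}$, then $\al^m$ commutes
with $\be^{2h}$ by Lemma \ref{l2}. As $m$ and $2h$ are coprime, $\al^{2hm}$
belongs to the center $C$ of $G$. The identity \eqref{e5}, its image under $*$,
and \eqref{e6} state that
\begin{equation}\label{e7}
\be^h\al^{2h-m}\be^h\al^m\ga^{2h}=1
\end{equation}
for $(\al,\be,\ga)=(a,c,b)$, $(a,b,c)$ and $(b,a,c)$, respectively.

Write each generator as $\al=\al'\al''$, where $\al'$ is a power of $\al^{2h}$
and $\al''$ is a power of $\al^m$. The subgroups $G'=\langle a',b',c'\rangle$ and
$G''=\langle a'',b'',c''\rangle$ commute elementwise and generate $G$. Hence
$G'\cap G''\subset C$. It follows that, modulo $C$, \eqref{e7} holds for
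$\al',\be',\ga'$ and for $\al'',\be'',\ga''$ separately.

We show that $G'C/C$ is finite. It is generated by the images $a_1,b_1,c_1$ of
$(a')^h,(b')^h,(c')^h$, whose orders divide $m$. By \eqref{e7},
$$\be_1\al_1^2\be_1\ga_1^2=1 .$$
A cyclic shift of this relation interchanges $\al$ and $\ga$, so it holds for
all six permutations of $a,b,c$. Thus
$$(\be_1\al_1)(\al_1\be_1)=\ga_1^{-2}=(\al_1\be_1)(\be_1\al_1).$$
So $\ga_1^2$ commutes with $\al_1\be_1$. The order of $\ga_1$ is odd, and thus
$\ga_1$ commutes with $\al_1\be_1$, for every permutation. Consequently,
$\al_1\be_1\ga_1=\be_1\ga_1\al_1=\ga_1\al_1\be_1$ commutes with all three
generators. The same is true for $\be_1\al_1\ga_1$, and hence for the quotient
$\al_1\be_1\al_1^{-1}\be_1^{-1}$ of these two products. Therefore $G'C/C$ is
nilpotent. Being generated by three elements of finite order, it is finite.

Modulo $C$, the orders of $a'',b'',c''$ divide $2h$. So \eqref{e7} shows that
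$(b'')^h$ commutes modulo $C$ with $(a'')^m$, and thus with $a''$. It follows
that $C$ has finite index $t$ in the group $K$ generated by $C,G',a''$ and
$(b'')^h$. By Schur's theorem on the transfer into a central subgroup
\cite[10.1.3]{Ro}, the map $g\mapsto g^t$ is a homomorphism from $K$ into $C$.
Now $K$ contains $a$, $b^h$ and $c^{2h}$. Applying the homomorphism to
\eqref{e7} we get $a^rb^rc^r=1$, where $r=2ht$ and the three factors are
central. Taking $L$th powers gives $Y^r=Z^r$.
\end{proof}

\section{Tiling a triangle: conclusion}

In this section we prove Theorem \ref{t1} by checking \eqref{e5}, \eqref{e6},
(b) and (c).

\medskip\noi
{\bf Case I:} $T=T_h$. Put $m=2h-1$ and $q=h$. The path $z(x^{-1}z)^{h-1}$ is
centrally symmetric, so two tiles form a parallelogram with sides $m,q$. In each
of the relations
\begin{align*}
y^h&\prec x^mz(x^{-1}z)^{h-1}, & (x^{-1}z)^{h-1}x^{-1}y^h&\prec z^m,\\
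y^m&\prec x^hz(yz)^{h-1}, & (yz)^{h-1}y&\prec x^hz^m
\end{align*}
the region between the paths is a single tile. The first two relations give
$y^hx^{-1}y^h\prec x^mz^{2h}$. Then, by \eqref{e1},
$$z^{2h}x^m\prec y^hx^{-1}y^h\prec x^mz^{2h}.$$
All three words are long, and (ii) of Lemma \ref{l1} yields
$$z^{2h}\lr x^{-m}y^hx^{-1}y^h .$$
This proves \eqref{e5}. Since $Z$ is a power of $z^{2h}$, we also find that
$Z^j\lr w$ for a long word $w$ not containing $z$. This gives (b), and (c)
follows by (iv) of Lemma \ref{l1}.

The last two relations give $y^{2h}=y^my\prec x^hzx^hz^m$. Hence
$$x^{-h}y^{2h}\prec zx^hz^m\quad\text{and}\quad z^mx^hz\prec y^{2h}x^{-h}.$$
These words become long if we multiply the first relation by $Z$ on the left,
and the second by $Z$ on the right. By \eqref{e3} we obtain
$y^{2h}z^{-m}\le x^hzx^h\le z^{-m}y^{2h}$. Since $y^{2h}$ commutes with $z^m$,
this proves \eqref{e6}.

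\medskip\noi
{\bf Case II:} $T=S_m$, {\it where $m$ is odd.} Put $q=2$, $h=1$ and $k=m-2$.
Again, two tiles form a parallelogram with sides $m,q$. Single tiles give the
relations
\begin{gather}
y^2\prec x^mzx^{-k}z,\qquad z^2x^m\prec yx^ky\prec x^mz^2,\label{e8}\\
x^{-1}z^kx^{-1}y^2\prec z^m\prec y^2x^{-1}z^kx^{-1}.\label{e9}
\end{gather}
For every $i\ge1$ we have
$$Y(z^2x^m)^iY\prec Y(yx^ky)^iY\prec Y(x^mz^2)^iY,$$
and these words are long. By (ii) of Lemma \ref{l1},
$$Yz^{2i}Y\lr x^{-mi}Y(yx^ky)^iY .$$
This proves (b), and for $i=1$ it gives \eqref{e5}. The words in the first
relation of \eqref{e9} become long when multiplied by $Zx$ on the left, and
those in the second when multiplied by $xZ$ on the right. So
$y^{-2}z^m\le x^{-1}z^kx^{-1}\le z^my^{-2}$, and \eqref{e6} follows.

It remains to prove (c). For long words we write $u\rhd v$ if $u\to v$ and
$u=v$ in $G$. Every relation $\lr$ is of this kind, and so are those in (iii)
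of Lemma \ref{l1}. As $k-1$ is even, we have $z^m\prec x^{k-1}z^mx^{1-k}$.
Therefore, by \eqref{e8} and \eqref{e9},
$$y^2z^{k-1}x^{-1}y^2\prec x^mzx^{-k}z^kx^{-1}y^2\prec x^mzx^{1-k}z^m
\prec x^mz^{m+1}x^{1-k}.$$
The three steps are equalities in $G$, by the image of \eqref{e5} under $*$, by
\eqref{e6}, and by (iii) of Lemma \ref{l2}. The first and last words are long,
so
\begin{equation}\label{e10}
y^2z^{k-1}x^{-1}y^2\rhd x^mz^{m+1}x^{1-k}.
\end{equation}

Let $H(i,j)$ be the statement that $Y^N\rhd y^{2i}Z^jg$ for some $N$ and some
long word $g$. By (b) and by (iv) of Lemma \ref{l1}, $H(L/2,j)$ is true for
every $j\ge1$. Suppose $H(i,j+1)$, where $i\ge1$. We have
$Z^{j+1}\lr z^{k-1}x^{-1}Z^jxz^{L-k+1}$. Append a factor $Y$, move it to the
left, and apply \eqref{e10}. With suitable long words $g_1,g_2,g_3$ we obtain
\begin{align*}
Y^{N+1}&\rhd y^{2i}z^{k-1}x^{-1}Z^jYg_1\rhd y^{2i}z^{k-1}x^{-1}y^2Z^jg_2\\
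&\rhd y^{2i-2}x^mz^{m+1}x^{1-k}Z^jg_2\rhd x^my^{2i-2}Z^jg_3 .
\end{align*}
Since $Y^{N+1}\lr x^{-m}Y^{N+1}x^m$, this proves $H(i-1,j)$. By induction,
$H(0,j)$ is true for every $j\ge 1$, which is (c). Theorem \ref{t1} now follows
from Lemmas \ref{l3} and \ref{l4}. \hfill$\square$

\section{Ruling out convex pentagons: preliminaries}

Let the convex pentagon $P$ have a tiling $\mathcal T_1$ with at least two
similar copies, and fix a similarity from $P$ onto each tile. Replacing every
tile of $\mathcal T_n$ by the corresponding image of $\mathcal T_1$ we obtain
$\mathcal T_{n+1}$. The diameters of the tiles of $\mathcal T_n$ tend to zero.

A {\it corner} is a tile together with one of its vertices. It is labeled by the
corresponding vertex of $P$. A {\it node} is a point which is a vertex of a
tile, and its {\it degree} is the number of corners there. A node other than a
vertex of $P$ is {\it flat} or {\it full}, according as the sum of the angles of
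its corners is $\pi$ or $2\pi$. A full node of degree $3$ is called a
{\it triple}.

Let $\mathcal T_n$ have $N$ tiles and $t$ triples. The sum of the numbers
$\theta-\pi/2$, where $\theta$ runs through the angles of all corners, is
$N\pi/2$. Grouping the terms by nodes we find
\begin{equation}\label{e11}
t=N-1+\Delta,
\end{equation}
where $\Delta$ is the following sum of nonnegative terms:
$$\Delta=\sum_{\text{full},\ \deg\ge4}(\deg-4)+\sum_{\text{flat}}(\deg-2)+
\sum_{\text{vertices of }P}(\deg-1).$$

By an {\it angle} we mean the size of an angle of $P$. An angle is {\it good} if,
in some $\mathcal T_n$, it occurs at a flat node on the boundary of $P$. A vertex
of $P$ is good if its angle is good. If $\theta$ is good, then $\pi-\theta$ is a
sum of good angles. A vertex of $P$ is {\it simple} if it has degree $1$ in every
$\mathcal T_n$, and then its angle is also called simple. By induction on the
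size, every angle is a sum of simple angles.

\begin{lemma}\label{l5}
\begin{enumerate}[{\rm (i)}]
\item If $\theta$ is simple, then $P$ has a vertex of angle $\theta$ both of
whose neighbours are good.
\item Either at least four vertices are good, or there is only one simple angle
$\al$. In the latter case $\al$ is good, and $\pi$ and all angles are integer
multiples of $\al$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Consider the tile at a simple vertex of angle $\theta$. If $n$ is large,
the two neighbouring vertices of this tile are flat nodes on the boundary.

(ii) The smallest angle is simple, so there are good angles by (i). Let $\al$ be
the smallest of them, and take a corner of angle $\al$ at a flat boundary node.
This corner is never subdivided in the later tilings, and so $\al$ is simple. By
(i), there are three consecutive good vertices. If neither of the other two is
good, then the middle one of the three is the only vertex with two good
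neighbours, and so $\al$ is the only simple angle. Finally, every angle is a sum
of simple angles, and so is $\pi$.
\end{proof}

\begin{lemma}\label{l6}
Suppose that the smallest angle occurs at just one vertex $A$. If $n$ is large,
then $\mathcal T_n$ has a boundary node of degree at least $2$ at which neither
of the two corners adjacent to the boundary is labeled $A$. In particular, the
angles of $P$ are not $\pi/3,2\pi/3,2\pi/3,2\pi/3,2\pi/3$.
\end{lemma}

\begin{proof}
Let there be $e$ boundary nodes, $u$ of which have degree $1$. The boundary
consists of $e$ sides of tiles. For large $n$ the nodes of degree $1$ belong to
distinct tiles, each having two sides on the boundary. So at most $e-u$ tiles
have a side on the boundary, and one of these has its corner $A$ at the simple
vertex $A$. Thus fewer than $e-u$ corners labeled $A$ are available for the $e-u$
boundary nodes of degree at least $2$.

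For the angles listed, such a node is of the form $\pi/3+\pi/3$,
$\pi/3+2\pi/3$ or $\pi/3+\pi/3+\pi/3$, so it always has a corner $A$ adjacent
to the boundary.
\end{proof}

\begin{lemma}\label{l7}
We have $t>N$ for some $n$.
\end{lemma}

\begin{proof}
Suppose not. Then $\Delta\le1$ for every $n$ by \eqref{e11}. So at least four
vertices are simple, and then at least four are good by (ii) of Lemma \ref{l5}.

Every flat boundary node has degree $2$. Indeed, if $\mathcal T_n$ had one of
larger degree, then each image of $\mathcal T_n$ in $\mathcal T_{n+1}$ would
contain three or more corners forming a straight angle. A node containing $j$
such groups contributes at least $j$ to $\Delta$, and we would get
$\Delta\ge2$. Thus if $\theta$ is a good angle, then so is $\pi-\theta$.

The sum of any four angles of $P$ exceeds $2\pi$. Hence there are good angles
$\al<\pi/2$ and $\pi-\al$, and there is no other pair of distinct supplementary
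angles. Take four good vertices, two of which have angles $\al$ and $\pi-\al$.
The angles of the other two belong to $\{\al,\pi/2,\pi-\al\}$, and their sum
exceeds $\pi$. This leaves two cases.

\medskip\noi
{\bf Case I:} {\it the angles are $\al,\pi/2,\pi-\al,\pi-\al,\pi/2+\al$ in some
order, where $\al\ne\pi/4$.} Then $\pi/2+\al$ is not good, and thus only two good
vertices have two good neighbours. On the other hand, the three good angles are
simple: $\al$ is the smallest angle, $\pi/2$ is not the sum of two angles, and
$\pi-\al$ occurs twice. This contradicts (i) of Lemma \ref{l5}.

\medskip\noi
{\bf Case II:} {\it the angles are $\al,2\al,\pi-\al,\pi-\al,\pi-\al$ in some
order.} By Lemma \ref{l6}, $\al\ne\pi/3$. Let $F$ be the vertex of angle $2\al$.
Three angles equal to $\al$ or $\pi-\al$ cannot add up to $2\pi$, so every triple
contains a corner $F$. If $b$ corners $F$ lie on the boundary, then $t\le N-b$;
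that is, $\Delta+b\le1$. The vertex $F$ of $P$ already contributes $1$ to
$\Delta$ or to $b$. Hence every boundary node of degree at least $2$ consists of
two corners, neither of which is labeled $F$. One of them must have angle $\al$,
contradicting Lemma \ref{l6}.
\end{proof}

\section{Ruling out convex pentagons: conclusion}

Now we prove Theorem \ref{t2}. Fix an $n$ with $t>N$. Let $\ep_V$ denote the
exterior angle at the vertex $V$. The five exterior angles add up to $2\pi$, and
the three exterior angles at a triple add up to $\pi$.

Let $A$ be a vertex having the smallest good angle. We take this angle as the
unit, and denote the measure of the straight angle by $\nu$. Then
\begin{equation}\label{e12}
\ep_A=\nu-1,\qquad \sum_{V\ne A}\ep_V=\nu+1 .
\end{equation}

First suppose that $\nu$ and all angles are integers. Then no triple contains a
corner $A$. The numbers $\ep_V-1$ are nonnegative. Their sum is $\nu-3$ at every
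triple, and also over the four corners other than $A$ of every tile. So
$t(\nu-3)\le N(\nu-3)$, which forces $\nu=3$ and $\ep_V=1$ for all $V\ne A$.
This contradicts Lemma \ref{l6}.

Therefore, {\it $\nu$ and the angles are not all integers.} By Lemma \ref{l5},
there are three good vertices $U,V,X$ different from $A$. Let $F$ be the fifth
vertex. The exterior angle at a good vertex is a sum of good angles, and so it
is at least $1$. Hence, by \eqref{e12}, we have $\ep_W+\ep_{W'}<\nu$ for any two
distinct good vertices $W,W'$ other than $A$. That is, the angle at $W'$ is
greater than $\ep_W$. So in the representation of $\ep_W$ as a sum of good
angles, every term equals $1$ or the angle at $W$. Also, at least two of $U,V,X$
have obtuse angles, and for these every term equals $1$. Thus we may assume that
$$\ep_U=k,\qquad \ep_V=l,\qquad \ep_X=\nu-\theta,\qquad \nu=i+j\theta,$$
where $k\ge l\ge1$, $i\ge0$ and $j\ge1$ are integers. By \eqref{e12},
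\begin{equation}\label{e13}
\ep_F=\theta-(k+l-1)>0 .
\end{equation}

Since $t>N$, some triple $\tau$ has no corner $F$. A triple without $F$ has no
corner $A$ either, as $\ep_A+2>\nu$. If $j=1$, then $\ep_U,\ep_V,\ep_X$ are
integers, and $\tau$ shows that $\nu$ is an integer. Then so are all angles,
which was excluded. Thus $j\ge2$ and $\ep_X\ge\nu/2$, so no triple has two
corners $X$. If $\tau$ had one, then $\theta$ would be an integer, and again so
would be $\nu$ and all angles. Hence $\tau$ consists of corners $U$ and $V$.

We find that $\nu$ is an integer, $\nu\le3k$, and $\theta$ is not an integer.
By \eqref{e13}, $\theta>k\ge\nu/3$. Therefore $j=2$, the numbers
$\theta,\ep_X,\ep_F$ are halves of odd integers, and
\begin{equation}\label{e14}
3k\ge\nu\ge2\theta\ge2k+2l-1 .
\end{equation}
In every triple the number of corners labeled $X$ or $F$ is $0$ or $2$.

Suppose $k\ge2$. We claim that every triple has at least two corners labeled $U$
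or $F$. This is clear if it has two corners $F$. If it contains $X$ and $F$,
then its third exterior angle is $k+l-1$. This differs from $\ep_V$ and from
$\ep_A$, so the third corner is $U$. If it contains neither $X$ nor $F$, then it
consists of corners $U$ and $V$, and $U$ occurs at least twice, because
$k+2l<\nu$ by \eqref{e14}. The claim gives $2t\le2N$, a contradiction.

So $k=l=1$, and \eqref{e14} yields $\nu=3$ and $\theta=3/2$. The angles of $P$
are $\pi/3,\pi/2,2\pi/3,2\pi/3,5\pi/6$. Here $5\pi/6$ is not good, while $\pi/3$
and $\pi/2$ are simple. By (i) of Lemma \ref{l5}, both neighbours of the vertex
of angle $5\pi/6$ have angle $2\pi/3$. This proves (i) of the theorem. From now
on we use the labeling given there.

Let $t_s$ be the number of triples with $s$ corners $D$. Then
$t_1+2t_2\le N<t_0+t_1+t_2$, and so $t_0>t_2$. A triple $O$ without $D$ has three
angles $2\pi/3$. Three rays start from $O$, each carrying two sides of tiles,
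and in each of the three tiles exactly one of these sides ends at its corner
$D$. A corner $D$ cannot lie at a flat node. So a side ending at $D$ is at least
as long as the other side on the same ray. If both sides on a ray end at $D$,
then they end at a triple with two corners $D$, and this triple determines $O$.
As $t_0>t_2$, we can choose $O$ so that each ray carries exactly one side ending
at $D$. Multiplying the three inequalities, the ratios of similarity cancel, and
we get
$$(\ol{BC}/\ol{CD})^s\,(\ol{AE}/\ol{DE})^{3-s}\le1$$
for some $0\le s\le3$. This proves (ii).

Finally, suppose that all similarities preserve orientation. Both vertices of
angle $2\pi/3$ are neighbours of $D$, so $E$ is not simple by Lemma \ref{l5}.
Thus, for large $n$, there are two corners $A$ at the vertex $E$ of $P$, and one
at the vertex $A$. Walk along the side of $P$ from $E$ to $A$. The sides of the
tiles are traversed in the direction of the cyclic order $ABCDE$, and the first
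one is $AB$. A flat node with a corner $B$ consists of two corners $B$, and a
flat node with a corner $C$ consists of $C$ and $A$. Hence the sides are
$AB,BC,AB,BC,\ldots$. None of them ends at a corner $A$, although the last one
must. This contradiction proves (iii). \hfill$\square$

\medskip
We close with the example mentioned in Section 1. Write $[u,v]$ for $ux+vy$, and
put $O=[5/3,2/3]$. The three pentagons with vertices
\begin{gather*}
[0,0],\ [2,0],\ O,\ [1,1],\ [0,1];\qquad [5,0],\ [2,0],\ O,\ [2,1],\ [4,1];\\
[1,3],\ [1,1],\ O,\ [2,1],\ [2,2]
\end{gather*}
all have the sequence of angles in Theorem \ref{t2}. Together with their images
under the rotations by $\pm2\pi/3$ about $[2,2]$, they tile an equilateral
triangle. The first pentagon is the union of its two half-size copies at $B$ and
$D$ and of three parallelograms, each of which can be cut into equilateral
triangles. So it can be tiled with smaller pentagons having its own sequence of
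angles. This is not a self-similar tiling, as the second pentagon is not similar
to the other two.

\end{document}
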